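\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bS}{\overleftarrow{\mathfrak{S}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\WBC}{W^{\mathsf{BC}}}
\newcommand{\WD}{W^{\mathsf{D}}}
\newcommand{\Red}{\mathsf{Reduced}}
\newcommand{\Hecke}{\mathsf{Hecke}}
\newcommand{\Tri}{\mathsf{Tri}}
\newcommand{\Row}{\mathsf{Row}}
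\newcommand{\ps}{(x_i\mapsto q^{i-1})}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\code}{code}

\begin{document}
\title{Finite Macdonald identities in classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Pawlowski wrote the principal specialization of a Schubert polynomial of type B, C, or D, in infinitely many variables, as a sum over reduced words. We prove finite versions of their identities for double Schubert and Grothendieck polynomials. Each word still contributes one product, whose factors are now determined by the parking procedure of Nadeau and Tewari. The original formulas are recovered in the limit, and setting $q=1$ gives counting formulas. We also give bijective proofs, both of the finite identities and of the original ones. Finally, we show that truncations of the single Schubert polynomials in all classical types satisfy an identity of exactly the same shape as Macdonald's.
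\end{abstract}

\section{Introduction}\label{intro-sect}

Macdonald's reduced word identity \cite{Macdonald} evaluates a type A Schubert polynomial at a geometric progression. Marberg and Pawlowski \cite{MP} found analogues in types B, C, and D, where Schubert polynomials are power series in infinitely many variables. Their formulas diverge at $q=1$. They asked for variants with enumerative content, as in \cite{FK}, and for bijective proofs, as in \cite{BHY}. This note provides both.

We first fix some notation. Let $n\geq 2$, and let $x_i$ for $i\in\ZZ$ be commuting variables. For a word $a=a_1a_2\cdots a_p$ in an alphabet with total order $\prec$, let $\ell(a):=p$ and
\[
\comaj(a):=\sum_{a_k\prec a_{k+1}}k,\qquad
\maj(a):=\sum_{a_k\succeq a_{k+1}}k,\qquad
\asc(a):=|\{k: a_k\prec a_{k+1}\}|.
\]
Integers have their usual order unless we say otherwise, and $\pos(a)$ is the number of positive letters in $a$. Put $[k]_q:=1+q+\dots+q^{k-1}$, which is zero if $k\leq 0$, and $[p]_q!:=[1]_q\cdots[p]_q$. For a power series $f$ and an integer $m\geq 0$, let $f|_m$ be the result of setting $x_i=0$ for all $i\leq -m$.

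The group $S_\ZZ$ is generated by the transpositions $s_i=(i,i+1)$, and $\Red(v)$ is the set of reduced words for $v\in S_\ZZ$. The group $\WBC_n$ is generated by $t_0=(-1,1)$ and $t_i=t_{-i}=(i,i+1)(-i,-i-1)$ for $0<i<n$. Its subgroup $\WD_n$ is generated by $r_{-1}=t_0t_1t_0$ and the elements $r_i=t_i$ for $i\neq 0,-1$. We identify $S_n$ with $\langle t_1,\dots,t_{n-1}\rangle$.

As in \cite{MP}, let $\Red^\pm_\tB(w)$ be the set of shortest words in the alphabet $\{1-n,\dots,n-1\}$ with $w=t_{a_1}\cdots t_{a_p}$. Define $\Red^\pm_\tC(w)$ by allowing one more letter $-0$, with $-1<-0<0$ and $t_{-0}=t_0$. Define $\Red^\pm_\tD(w)$ using the nonzero letters and the generators $r_i$. We call these \emph{signed reduced words}, and write $\Red_\tC(w)$ for the ordinary reduced words, with letters in $\{0,1,\dots,n-1\}$.

\begin{definition}[\cite{BH,MP}]\label{schub-def}
The \emph{Schubert polynomial} of type $\tX\in\{\tB,\tC,\tD\}$ is
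\[
\fS^\tX_w:=\sum_{a\in\Red^\pm_\tX(w)}\ \sum_{i_1\leq\dots\leq i_p}x_{i_1}\cdots x_{i_p},
\]
where the inner sum is over the integer sequences that are \emph{compatible} with $a$, in the sense that $i_k\leq\max(a_k,0)$ for all $k$ and $i_k<i_{k+1}$ whenever $a_k\leq a_{k+1}$.
\end{definition}

The same sum over $a\in\Red(v)$, with the bounds $i_k\leq a_k$, is the \emph{backstable Schubert polynomial} $\bS_v$ of $v\in S_\ZZ$ \cite{LLS}. The ordinary Schubert polynomial of $w\in S_n$ is $\fS_w=\bS_w|_0$ \cite{BJS}.

\begin{theorem}[{Fomin and Stanley \cite[Thm.~2.4]{FS}}]\label{fs-thm}
If $w\in S_n$ has length $p$ then
\[
\fS_w(1,q,q^2,\dots)=\sum_{a\in\Red(w)}\frac{[a_1]_q\cdots[a_p]_q}{[p]_q!}\,q^{\comaj(a)}.
\]
\end{theorem}

\begin{theorem}[{Marberg and Pawlowski \cite[Thms.~1.8 and 1.11]{MP}}]\label{mp-thm}
If $w$ has length $p$ in $\WBC_n$ or $\WD_n$, respectively, then as Laurent series in $q^{-1}$ one has
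\begin{align*}
\fS^\tC_w\ps&=\sum_{a\in\Red_\tC(w)}q^{\comaj(a)}\prod_{k=1}^p\frac{q^{a_k}+1}{q^k-1},\\
\fS^\tD_w\ps&=\sum_{a\in\Red^\pm_\tD(w)}q^{\pos(a)+2\comaj(a)}\prod_{k=1}^p\frac{q^{|a_k|}+1}{q^{2k}-1},
\end{align*}
where the second formula uses the order $-1\prec-2\prec\cdots\prec1\prec2\prec\cdots$.
\end{theorem}

Our main theorems evaluate the following polynomials in the $m+2n-2$ variables $x_{2-m-n},\dots,x_{n-1}$. They converge to $\fS^\tX_w$ as $m\to\infty$.

\begin{definition}
For $m\geq 0$ let
\[
\fS^{\tX,m}_w:=\sum\fS_{u^{-1}}(x_{-m},x_{-m-1},\dots)\cdot\fS^\tX_v|_m,
\]
where the sum is over the factorizations $w=uv$ with $u\in S_n$ and $\ell(w)=\ell(u)+\ell(v)$.
\end{definition}

This is the \emph{double Schubert polynomial} of Ikeda, Mihalcea, and Naruse \cite{IMN}, with symmetric variables $x_{1-m},\dots,x_0$, flag variables $x_1,x_2,\dots$, and equivariant parameters $-x_{-m},-x_{-m-1},\dots$; see \cite[\S5.1]{KN}. Types B and C differ only by a power of two.

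To state the formulas we need the parking procedure of Nadeau and Tewari \cite{NT}, with ties broken in the opposite way. A \emph{height function} on an ordered alphabet is a weakly increasing map $\nu$ to the nonnegative integers. A \emph{block} of a set of integers is a maximal interval contained in it.

\begin{definition}\label{park-def}
Given a word $a_1\cdots a_p$, let cars $1,\dots,p$ park in turn on the initially empty line $\ZZ$. Car $k$ takes the spot $\nu(a_k)$ if it is free. Otherwise, let $I$ be the block of occupied spots containing $\nu(a_k)$, and let $j$ be the last car to have parked in $I$. Then car $k$ takes the spot $\max I+1$ if $a_j\prec a_k$, and the spot $\min I-1$ if $a_j\succeq a_k$. We write $\hat a_k$ for the spot taken by car $k$.
\end{definition}

In type B/C we use $\nu(i)=i$. For example, the word $1,0,3,1,0$ has spots $1,0,3,2,-1$. The following is proved in Section~\ref{bc-sect}.

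\begin{theorem}\label{c-thm}
If $w\in\WBC_n$ has length $p$ and $m\geq0$ then
\[
\fS^{\tC,m}_w\ps=\sum_{a\in\Red_\tC(w)}q^{\comaj(a)}\prod_{k=1}^p\frac{(q^{a_k}+1)(1-q^{-m-\hat a_k})}{q^k-1}.
\]
\end{theorem}

Letting $m\to\infty$ recovers the first identity in Theorem~\ref{mp-thm} term by term.

\begin{example}
The element $w=t_1t_0t_1$ has one reduced word, with spots $1,0,2$. For $m=1$ we have $\fS^{\tC,1}_w=2x_0(x_{-1}+x_0)(x_0+x_1)$, and both sides of Theorem~\ref{c-thm} equal $2q^{-4}(q+1)^2$.
\end{example}

In type D we use the order and height function
\begin{equation}\label{d-order}
-1\prec-2\prec1\prec-3\prec2\prec-4\prec3\prec\cdots,\qquad \nu(i)=\lceil i/2\rceil,\quad \nu(-i)=\lfloor i/2\rfloor\quad(i>0).
\end{equation}
This order differs from the one in Theorem~\ref{mp-thm} only on pairs of commuting generators. The next result is proved in Section~\ref{d-sect}, and Section~\ref{bij-sect} shows that either order may be used in its limit.

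\begin{theorem}\label{d-thm}
If $w\in\WD_n$ has length $p$ and $m\geq0$ then, with the conventions \eqref{d-order},
\[
\fS^{\tD,m}_w\ps=\sum_{a\in\Red^\pm_\tD(w)}q^{\pos(a)+2\comaj(a)}\prod_{k=1}^p\frac{(q^{|a_k|}+1)(1-q^{-m-2\hat a_k})}{q^{2k}-1}.
\]
\end{theorem}

Both theorems make sense at $q=1$. The second part below is an analogue of Macdonald's evaluation $\sum a_1\cdots a_p=\binom n2!$ over the reduced words of the longest permutation.

\begin{corollary}\label{one-cor}
If $w$ has length $p$ in $\WBC_n$ or $\WD_n$, respectively, then
\[
\sum_{a\in\Red_\tC(w)}\prod_{k=1}^p(m+\hat a_k)=\frac{p!}{2^p}\,\fS^{\tC,m}_w(1,\dots,1),\qquad
\sum_{a\in\Red^\pm_\tD(w)}\prod_{k=1}^p(m+2\hat a_k)=p!\,\fS^{\tD,m}_w(1,\dots,1).
\]
If $w$ is the longest element and $m=n$, then the first sum is $2^{\binom n2}(n^2)!$ and, when $n$ is even, the second is $8^{\binom n2}(n^2-n)!$.
\end{corollary}

\begin{example}
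If $w=r_1r_2$ then $\fS^{\tD,m}_w=(y+x_1)(y+x_2)$ for $y=x_{-m}+\dots+x_0$. The signed reduced words $1,2$ and $1,-2$ have spots $1,2$ and $1,0$, and indeed $(m+2)(m+4)+(m+2)m=2(m+2)^2$.
\end{example}

One can also make $\fS^\tX_w$ finite by simply truncating it. The next formula interpolates between the two known identities: it is Theorem~\ref{fs-thm} when $m=0$ and tends to Theorem~\ref{mp-thm} as $m\to\infty$. Section~\ref{trunc-sect} gives a version for each of the types B, C, and D.

\begin{theorem}\label{trunc-thm}
If $w\in\WBC_n$ and $m\geq0$ then
\[
\fS^\tC_w|_m\ps=\sum_{(a,b)}q^{\comaj(a)+\comaj(b)}\prod_{k=1}^{\ell(a)}\frac{q^{-m}(q^{a_k}-1)}{q^k-1}\prod_{k=1}^{\ell(b)}\frac{(q^{b_k}+1)(1-q^{k-1-m-\asc(b)})}{q^k-1},
\]
where the sum is over the pairs of words whose concatenation $ab$ is in $\Red_\tC(w)$.
\end{theorem}

One product for each reduced word cannot suffice here. The element $w=t_2t_1t_0$ has a single reduced word, but $\fS^\tC_w|_m(1,\dots,1)=\frac23m(2m^2+1)$ has no factorization into real linear factors. Our last theorem says that one product for each \emph{signed} reduced word always suffices, and that the products can be taken to have Macdonald's form.

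\begin{theorem}\label{exist-thm}
Let $w$ be an element of length $p$ in type $\tX\in\{\tB,\tC,\tD\}$. There is a map $a\mapsto\tilde a$ from $\Red^\pm_\tX(w)$ to the reduced words of length $p$ in $S_\ZZ$ such that, for every $m\geq0$,
\[
\fS^\tX_w|_m(x_i\mapsto q^{m+i-1})=\sum_{a\in\Red^\pm_\tX(w)}\frac{[m+\tilde a_1]_q\cdots[m+\tilde a_p]_q}{[p]_q!}\,q^{\comaj(a)}.
\]
\end{theorem}

\begin{example}
For $w=t_2t_1t_0$ the signed words $(2,1,\pm0)$, $(2,-1,\pm0)$, $(-2,1,\pm0)$, $(-2,-1,\pm0)$ map to $(2,1,0)$, $(1,-1,0)$, $(-1,1,0)$, $(-2,-1,0)$. At $q=1$ the theorem gives $2\binom{m+2}3+4\binom{m+1}3+2\binom m3=\frac23m(2m^2+1)$.
\end{example}

Unlike the other results, Theorem~\ref{exist-thm} is an existence statement. It rests on the fact that $\fS^\tX_w$ is a nonnegative combination of backstable Schubert polynomials, which we prove geometrically. We do not have a direct rule for computing $\tilde a$ from $a$.

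Apart from \cite{MP}, the closest earlier work concerns type A. Nadeau and Tewari lifted Theorem~\ref{fs-thm} to a $q$-Klyachko algebra in \cite{NTK}. In \cite{NT} they used parking to expand Schubert polynomials into \emph{forest polynomials}, and computed the principal specializations of the latter. For $K$-theoretic versions of that expansion, see \cite{Lee,NST}.

Section~\ref{park-sect} constructs the bijection that underlies our formulas. Section~\ref{groth-sect} proves Theorems~\ref{c-thm} and \ref{d-thm} in a more general form, for Grothendieck polynomials. These proofs are bijective, except that odd values of $m$ in type D are reached by interpolation. The same section gives bijective proofs of Theorem~\ref{mp-thm} and of its $K$-theoretic extensions in \cite{MP}. Section~\ref{last-sect} treats the truncations.

\section{Parking forests}\label{park-sect}

In this section $\cA$ is a finite ordered alphabet with a height function $\nu$. Two letters are \emph{distant} if their heights differ by at least two. A \emph{schedule} for a word $a_1\cdots a_p$ is an integer sequence $\kappa_1\geq\dots\geq\kappa_p\geq1$ with $\kappa_k\leq\nu(a_k)$ for all $k$ and $\kappa_k>\kappa_{k+1}$ whenever $a_k\succeq a_{k+1}$. Adapting the terms of \cite{BHY}, we call $b\in\ZZ^p$ \emph{bounded} for $a$ if $0\leq b_k<\hat a_k$ for all $k$, and call $c\in\ZZ^p$ \emph{sub-staircase} if $0\leq c_k<k$ for all $k$.

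\begin{theorem}\label{park-thm}
Consider words of length $p$ in $\cA$. There is an explicit bijection $(a,\kappa,c)\mapsto(a^*,b)$, from the triples in which $\kappa$ is a schedule for $a$ and $c$ is sub-staircase, to the pairs in which $b$ is bounded for $a^*$. The word $a^*$ is obtained from $a$ by exchanges of adjacent distant letters, and
\[
\sum_k(\kappa_k-1)+\sum_kc_k=\maj(a^*)+\sum_kb_k.
\]
\end{theorem}

This gives a finite replacement for \cite[Lem.~5.4]{FS}, the expansion lemma used in \cite{MP}.

\begin{corollary}\label{park-cor}
Let $\ft_i$ for $i\in\cA$ be elements of a $\mathbb{Q}(q)$-algebra such that $\ft_i\ft_j=\ft_j\ft_i$ when $i$ and $j$ are distant. Then
\[
\prod_{\kappa=\infty}^{1}\ \prod_{i\,:\,\nu(i)\geq\kappa}(1+q^{-\kappa}\ft_i)=\sum_{p\geq0}\sum_{a\in\cA^p}q^{\comaj(a)}\prod_{k=1}^p\frac{1-q^{-\hat a_k}}{q^k-1}\cdot\ft_{a_1}\cdots\ft_{a_p},
\]
where on the left $\kappa$ decreases and, for each $\kappa$, the letter $i$ increases.
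\end{corollary}

\begin{proof}
The left side is the sum of $q^{-\kappa_1-\dots-\kappa_p}\ft_{a_1}\cdots\ft_{a_p}$ over all words and schedules. By Theorem~\ref{park-thm} it equals
\[
\sum_{p\geq 0}\sum_{a\in\cA^p}q^{-p-\maj(a)}\frac{[\hat a_1]_{1/q}\cdots[\hat a_p]_{1/q}}{[p]_{1/q}!}\,\ft_{a_1}\cdots\ft_{a_p}.
\]
Every block of occupied spots contains a height, so if some spot $\hat a_k$ is negative then the spot $0$ is also occupied. Hence the fraction always equals $q^{\binom{p+1}2}\prod_k\frac{1-q^{-\hat a_k}}{q^k-1}$. Finally, $\maj(a)+\comaj(a)=\binom p2$.
\end{proof}

The enumerative content of Theorem~\ref{park-thm} is essentially the theory of forest polynomials in \cite{NT}, and the three lemmas below are, up to conventions, known facts about forests; see \cite{BW,NT}. We prove them in the form we need. The additional step is the exchange in Section~\ref{swap-sect}, which accounts for the factor $[p]_q!$ bijectively.

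\subsection{Linear extensions}

A word $a$ determines a labeled forest $F(a)$ on the vertex set $P=\{\hat a_1,\dots,\hat a_p\}$. The vertex $v=\hat a_k$ has the label $\lambda(v)=a_k$. If the spot $v-1$ is occupied just before car $k$ arrives, then the most recently filled spot in its block is the \emph{left child} of $v$. The \emph{right child} is defined in the same way from $v+1$.

Let $I(v)$ be the block containing $v$ just after car $k$ parks. This interval contains $\nu(\lambda(v))$, and by induction it consists of $v$ and its descendants. Each of the two integers adjacent to $I(v)$ is either an ancestor of $v$ or not in $P$. A \emph{linear extension} is an arrangement of $P$ in which every child precedes its parent.

\begin{lemma}\label{forest-lem}
Let $F=F(a)$.
\begin{enumerate}
\item[(a)] If $u$ is the left child of $v$ then $\lambda(u)\prec\lambda(v)$, and if $u$ is the right child then $\lambda(u)\succeq\lambda(v)$.
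\item[(b)] One has $a_k\prec a_{k+1}$ if and only if $\hat a_k<\hat a_{k+1}$.
\item[(c)] Sending a word to its sequence of spots is a bijection from the words with labeled forest $F$ to the linear extensions of $F$. These words are connected by exchanges of adjacent distant letters.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu(\lambda(v))\in I(u)$ then (a) is the parking rule. Otherwise $\nu(\lambda(v))$ lies on the same side of $I(u)$ as $v$, and (a) holds because $\nu(\lambda(u))\in I(u)$ and $\nu$ is weakly increasing.

If $\hat a_k$ is a child of $\hat a_{k+1}$ then (b) follows from (a). If not, then $I(\hat a_k)$ and $I(\hat a_{k+1})$ are disjoint intervals, each containing both the spot and the height of its car, and (b) again follows.

For (c), the spots of a word with forest $F$ form a linear extension, which determines the word. Conversely, let $v_1\cdots v_p$ be a linear extension and park the word $\lambda(v_1)\cdots\lambda(v_p)$. Assume that the first $k-1$ cars take the spots $v_1,\dots,v_{k-1}$. Then $v_k$ is the only free spot in $I(v_k)$, both spots adjacent to $I(v_k)$ are free, and the last spots filled in the blocks of $I(v_k)\setminus\{v_k\}$ are the children of $v_k$. This is the situation in which $v_k$ was originally filled, so car $k$ takes $v_k$ and has the same children as before.

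Finally, any two linear extensions are connected by exchanges of adjacent incomparable vertices $u,v$. For such vertices $I(u)$ and $I(v)$ are disjoint and not adjacent, so their labels are distant.
\end{proof}

A \emph{filling} of $F$ is a map $K:P\to\ZZ_{>0}$ such that $K(v)\leq v$ for each childless vertex $v$, and such that $K(u)\geq K(v)$ when $u$ is a child of $v$, with strict inequality for right children. By induction from the childless vertices, using the left child when there is one, every filling satisfies
\begin{equation}\label{bound-eq}
K(v)\leq\min I(v)\qquad\text{for all }v\in P.
\end{equation}
In particular $K(v)\leq v$ and $K(v)\leq\nu(\lambda(v))$.

\begin{lemma}\label{fill-lem}
The rule $K(\hat a_k)=\kappa_k$ is a bijection from the pairs $(a,\kappa)$, where $F(a)=F$ and $\kappa$ is a schedule for $a$, to the fillings of $F$.
\end{lemma}

\begin{proof}
Letters strictly increase along any run of equal entries in a schedule, and $\nu(\lambda(v))=v$ if $v$ is childless. Hence $K$ is a filling by Lemma~\ref{forest-lem}(a). By Lemma~\ref{forest-lem}(b), the sequence $\hat a_1\cdots\hat a_p$ is recovered by sorting $P$ so that $K$ decreases, with ties in increasing order. Conversely, sorting any filling in this way gives a linear extension, and so a word with forest $F$. The sorted values of $K$ are a schedule for this word by Lemma~\ref{forest-lem}(b) and \eqref{bound-eq}.
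\end{proof}

\subsection{An exchange of permutations}\label{swap-sect}

If $\sigma$ is an arrangement of a finite set of integers, let $\code_\sigma(v)$ be the number of entries that are smaller than $v$ and come after $v$. These numbers determine $\sigma$ and sum to its number of inversions $\inv(\sigma)$. The code at the $k$th smallest entry can be any of $0,1,\dots,k-1$, independently for each $k$.

\begin{lemma}\label{code-lem}
Assume $P\subseteq\{1,\dots,N\}$. The rule $K(v)=\code_\sigma(v)+1$ is a bijection between the fillings of $F$ and the arrangements $\sigma$ of $\{1,\dots,N\}$ whose code vanishes outside $P$ and in which every child precedes its parent.
\end{lemma}

\begin{proof}
Let $u$ be a child of $v$, and suppose that $u$ follows all of its descendants in $\sigma$. Every integer strictly between $u$ and $v$ is such a descendant. Consequently, if $u$ is the left child, then $\code_\sigma(u)\geq\code_\sigma(v)$ when $u$ precedes $v$, while $\code_\sigma(u)<\code_\sigma(v)$ otherwise. If $u$ is the right child, then $\code_\sigma(u)>\code_\sigma(v)$ when $u$ precedes $v$, while $\code_\sigma(u)\leq\code_\sigma(v)$ otherwise. By induction from the childless vertices, all children precede their parents if and only if $K$ satisfies all the inequalities along edges. The bounds $K(v)\leq v$ hold for every code, and for every filling by \eqref{bound-eq}.
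\end{proof}

\begin{proof}[Proof of Theorem~\ref{park-thm}]
By Lemma~\ref{forest-lem}(c) it is enough to give the bijection for the words with a fixed labeled forest $F$. If $P$ has a nonpositive element then there are no fillings and no bounded sequences. Assume otherwise, and let $N=\max P$.

Lemmas~\ref{fill-lem} and \ref{code-lem} turn $(a,\kappa)$ into an arrangement $\sigma$ of $\{1,\dots,N\}$ with $\inv(\sigma)=\sum(\kappa_k-1)$. Let $\tau$ be the arrangement of $P$ whose code at the $k$th smallest element is $c_k$. For each block $I$ of $P$, exchange the relative order of the elements of $I$ in $\sigma$ with their relative order in $\tau$, keeping the sets of positions that they occupy. Call the result $(\sigma',\tau')$.

This operation is an involution. Since blocks are intervals, it does not change the comparison between two positions unless they hold elements of the same block. Therefore
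\[
\inv(\sigma)+\inv(\tau)=\inv(\sigma')+\inv(\tau'),
\]
and $\sigma$ and $\sigma'$ have the same code outside $P$. Every edge of $F$ lies within a block. So we obtain a bijection onto the pairs in which $\tau'$ is a linear extension and $\sigma'$ is any arrangement whose code vanishes outside $P$.

It remains to convert $\inv(\tau')$ into a major index. Foata's bijection $\Phi$ satisfies $\inv\circ\,\Phi=\maj$ \cite{Foata}. It is defined by $\Phi(v_1\cdots v_k)=\gamma(\Phi(v_1\cdots v_{k-1}))v_k$, where $\gamma$ cuts a word after each entry that lies on the same side of $v_k$ as its last entry, and moves the last entry of each piece to the front of that piece. This step only reorders pairs with $u<v_k<u'$. If $v_1\cdots v_p$ is a linear extension then such a pair is incomparable, since otherwise $v_k$ would be a descendant of the earlier vertex $u$ or $u'$. Hence $\Phi$ permutes the linear extensions of $F$, as observed in \cite{BW}.

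Let $a^*$ be the word with forest $F$ and spots $\Phi^{-1}(\tau')$. Then $\maj(a^*)=\inv(\tau')$ by Lemma~\ref{forest-lem}(b). Let $b_k$ be the code of $\sigma'$ at the $k$th of these spots. Then $\sum b_k=\inv(\sigma')$, and $b$ runs exactly once through the bounded sequences for $a^*$ as $\sigma'$ varies.
\end{proof}

\begin{example}
Let $\nu(i)=i$, $a=(2,4,1)$, $\kappa=(2,2,1)$, and $c=(0,0,2)$. The blocks of $P$ are $\{1,2\}$ and $\{4\}$. The pair $(\sigma,\tau)=(2143,412)$ becomes $(\sigma',\tau')=(1243,421)$, so $a^*=(4,2,1)$ and $b=(1,0,0)$.
\end{example}

\section{Finite specializations of Grothendieck polynomials}\label{groth-sect}

We now rearrange the generating products for double Grothendieck polynomials so that Corollary~\ref{park-cor} applies. As algebraic identities, these rearrangements are finite forms of \cite[Props.~3.5 and 3.8]{MP} and use the methods of \cite{FS,KN}. We carry them out by moves that are bijective.

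\subsection{Local moves}

Let $\beta$ be an indeterminate. The \emph{id-Coxeter algebra} of a Coxeter group has a basis of elements $\pi_w$, with $\pi_v\pi_w=\pi_{vw}$ when lengths add and $\pi_s^2=\beta\pi_s$ for each simple generator $s$. Write $\pi_i$ for $\pi_{t_i}$ in type B/C and for $\pi_{r_i}$ in type D, and let $h_i(x):=1+x\pi_i$. A \emph{Hecke word} for $w$ is a word with $\pi_{a_1}\cdots\pi_{a_p}=\beta^{p-\ell(w)}\pi_w$.

We regard a product of factors $h_i(x_j)$ as a sequence. A \emph{selection} is a finite subsequence $h_{a_1}(x_{i_1}),\dots,h_{a_p}(x_{i_p})$, and its \emph{weight} is $x_{i_1}\cdots x_{i_p}\pi_{a_1}\cdots\pi_{a_p}$. The value of the product is the sum of these weights. Write $\sim$ for the equivalence on products generated by two moves. The first exchanges adjacent factors whose generators are equal or commute, and carries selections along. The second is
\begin{equation}\label{braid-eq}
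h_i(x)h_j(x)h_j(y)h_i(y)\ \longleftrightarrow\ h_j(y)h_i(y)h_i(x)h_j(x)
\end{equation}
for distinct generators with $\pi_i\pi_j\pi_i=\pi_j\pi_i\pi_j$. Here the nine selections that use at most one generator or at most one variable keep their factors. Writing $i_x$ for $h_i(x)$, we match the other seven by
\begin{gather*}
i_xj_y\leftrightarrow i_yj_x,\qquad j_xi_y\leftrightarrow j_yi_x,\qquad i_xj_xj_y\leftrightarrow i_yi_xj_x,\qquad j_xj_yi_y\leftrightarrow j_yi_yi_x,\\
i_xj_xi_y\leftrightarrow j_yi_xj_x,\qquad i_xj_yi_y\leftrightarrow j_yi_yj_x,\qquad i_xj_xj_yi_y\leftrightarrow j_yi_yi_xj_x.
\end{gather*}
Thus every sequence of moves gives a weight-preserving bijection between selections.

Define the following products, all of which are empty when $i\geq n$:
\begin{align*}
A_i(x)&:=h_{n-1}(x)\cdots h_{i+1}(x)h_i(x),&
\Tri_i(j)&:=A_i(x_j)A_{i+1}(x_{j+1})\cdots A_{n-1}(x_{j+n-1-i}),\\
\widetilde A_i(x)&:=h_i(x)h_{i+1}(x)\cdots h_{n-1}(x),&
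\Row_i(j)&:=\textstyle\prod_{l=i}^{n-1}h_l(x_j)h_l(x_{j+l}).
\end{align*}
The next lemma is a bijective form of \cite[Lem.~4.3]{MP}.

\begin{lemma}\label{row-lem}
If $i\geq1$ and $j\in\ZZ$ then $\widetilde A_i(x_j)\Tri_i(i+j)\sim\Tri_{i+1}(i+j)\Row_i(j)$.
\end{lemma}

\begin{proof}
We first show that $\widetilde A_i(x)A_i(y)\sim A_i(y)\widetilde A_i(x)$. This is clear if $i\geq n-1$. Otherwise, descending induction on $i$ gives
\[
\widetilde A_i(x)A_i(y)\sim h_i(x)A_{i+1}(y)\widetilde A_{i+1}(x)h_i(y)\sim A_{i+2}(y)\,h_i(x)h_{i+1}(x)h_{i+1}(y)h_i(y)\,\widetilde A_{i+2}(x),
\]
and \eqref{braid-eq} finishes the step. The lemma is trivial for $i\geq n$. For $i<n$, the claim just proved and a second descending induction give
\begin{align*}
\widetilde A_i(x_j)\Tri_i(i+j)&\sim A_{i+1}(x_{i+j})\,h_i(x_j)h_i(x_{i+j})\,\widetilde A_{i+1}(x_j)\Tri_{i+1}(i+j+1)\\
&\sim A_{i+1}(x_{i+j})\,h_i(x_j)h_i(x_{i+j})\,\Tri_{i+2}(i+j+1)\Row_{i+1}(j).
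\end{align*}
Now move the two factors $h_i$ past $\Tri_{i+2}(i+j+1)$.
\end{proof}

Let $\tB(x):=A_1(x)h_0(x)\widetilde A_1(x)$, $\tC(x):=A_1(x)h_0(x)h_0(x)\widetilde A_1(x)$, and $\tD(x):=A_1(x)h_{-1}(x)\widetilde A_2(x)$.

\begin{definition}
For $\tX\in\{\tB,\tC,\tD\}$ and $m\geq0$, let $\fG^{\tX,m}_w$ be the coefficient of $\pi_w$ in
\[
\fG^{\tX,m}:=\widetilde A_{n-1}(x_{2-m-n})\cdots\widetilde A_2(x_{-m-1})\widetilde A_1(x_{-m})\cdot\tX(x_{1-m})\cdots\tX(x_0)\cdot\Tri_1(1).
\]
\end{definition}

These are the \emph{double Grothendieck polynomials} of Kirillov and Naruse \cite[Def.~9]{KN} with $m$ symmetric variables. Setting $\beta=0$ gives $\fS^{\tX,m}_w$: the first group of factors then generates the polynomials $\fS_{u^{-1}}(x_{-m},x_{-m-1},\dots)$, and the selections of nonzero weight from the remaining factors are the signed reduced words with compatible sequences whose entries exceed $-m$.

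\subsection{Type B/C}\label{bc-sect}

\begin{proposition}\label{c-prop}
One has $\fG^{\tC,m}\sim\prod_{j=2-m-n}^0\Row_{\max(0,1-m-j)}(j)$. The same holds for $\fG^{\tB,m}$ after removing the first factor of each $\Row_0(j)$.
\end{proposition}

\begin{proof}
Since $h_0$ commutes with the factors of $\Tri_2$, Lemma~\ref{row-lem} with $i=1$ gives
\[
\tC(x_j)\Tri_1(j+1)\sim A_1(x_j)\Tri_2(j+1)\,h_0(x_j)h_0(x_j)\Row_1(j)=\Tri_1(j)\Row_0(j).
\]
Apply this for $j=0,-1,\dots,1-m$. Then apply the lemma in the form
\begin{equation}\label{stage-eq}
\widetilde A_i(x_{1-m-i})\Tri_i(1-m)\sim\Tri_{i+1}(1-m)\Row_i(1-m-i)
\end{equation}
for $i=1,2,\dots,n-1$. Type B differs only in the number of factors $h_0$.
\end{proof}

Let $\cA_\tC:=\{0'\prec0\prec1'\prec1\prec\dots\prec(n-1)'\prec n-1\}$ and $\cA_\tB:=\cA_\tC\setminus\{0'\}$. The letters $i'$ and $i$ both have height $i$ and generator $\pi_i$. Set $\Sigma(i'):=0$ and $\Sigma(i):=i$, and extend $\Sigma$ additively to words. Write $\Hecke_\tX(w)$ for the set of Hecke words for $w$ in the alphabet $\cA_\tX$.

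\begin{theorem}\label{gc-thm}
If $\tX\in\{\tB,\tC\}$, $w\in\WBC_n$, and $m\geq0$ then
\[
\fG^{\tX,m}_w\ps=\sum_{a\in\Hecke_\tX(w)}\beta^{\ell(a)-\ell(w)}q^{\Sigma(a)+\comaj(a)}\prod_{k=1}^{\ell(a)}\frac{1-q^{-m-\hat a_k}}{q^k-1}.
\]
\end{theorem}

\begin{proof}
Putting $j=1-\kappa$ in Proposition~\ref{c-prop} gives the case $d=1$ of
\begin{equation}\label{normal-eq}
\fG^{\tX,m}\sim\prod_{\kappa=\infty}^1\ \prod_{\substack{i\in\cA_\tX\\ \nu(i)+m/d\geq\kappa}}h_i(x_{\Sigma(i)+1-d\kappa}).
\end{equation}
Apply Corollary~\ref{park-cor} with $\ft_i=q^{\Sigma(i)}\pi_i$ and the height function $\nu+m$. Generators of distant letters commute, and adding $m$ to all heights adds $m$ to all spots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{c-thm}]
Set $\beta=0$, so that only reduced words remain. Adjacent letters of a reduced word cannot agree up to primes, so primes do not affect $\comaj$. They do not affect the spots either. Indeed, suppose that $j<k$ and that $a_j$ and $a_k$ agree up to primes. Some letter between them has a generator that does not commute with theirs, and hence has height within one of $\nu(a_k)$. After that car parks it lies in the block containing $\nu(a_k)$, so car $k$ is never compared with car $j$. Summing $q^{\Sigma(a)}$ over all ways to add primes to a word in $\Red_\tC(w)$ gives $\prod_k(q^{a_k}+1)$.
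\end{proof}

\subsection{Type D}\label{d-sect}

Let a star on a product negate every subscript of $h$. This interchanges the generators $\pi_1$ and $\pi_{-1}$ and fixes the others, so it preserves $\sim$.

\begin{proposition}\label{d-prop}
If $m$ is even then $\fG^{\tD,m}\sim\prod_{j=2-m-n}^0\Row_{\max(1,1-m-j)}(j)$, where the rows with odd $j$ are to be starred.
\end{proposition}

\begin{proof}
We have $\tD(x)=A_1(x)\widetilde A_1(x)^*\sim A_1(x)^*\widetilde A_1(x)$, and the star does not change $\Tri_2(j)$. Lemma~\ref{row-lem} therefore gives
\[
\tD(x_j)\Tri_1(j+1)\sim\Tri_1(j)^*\Row_1(j)\quad\text{and}\quad\tD(x_j)\Tri_1(j+1)^*\sim\Tri_1(j)\Row_1(j)^*.
\]
Use these alternately for $j=0,-1,\dots,1-m$. Since $m$ is even, this leaves $\Tri_1(1-m)$ unstarred, and we finish with \eqref{stage-eq}. The rows with $j<-m$ do not involve $\pi_{\pm1}$, so they may be starred freely.
\end{proof}

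Form $\cA_\tD$ from $\{\pm1,\dots,\pm(n-1)\}$, ordered as in \eqref{d-order}, by inserting immediately before each letter $i$ a letter $i'$ with the same height and generator. For $i>0$ set
\[
\Sigma((-i)'):=0,\qquad\Sigma(-i):=i,\qquad\Sigma(i'):=1,\qquad\Sigma(i):=i+1.
\]

\begin{theorem}\label{gd-thm}
If $w\in\WD_n$ and $m\geq0$ then, as power series in $\beta$,
\[
\fG^{\tD,m}_w\ps=\sum_{a\in\Hecke_\tD(w)}\beta^{\ell(a)-\ell(w)}q^{\Sigma(a)+2\comaj(a)}\prod_{k=1}^{\ell(a)}\frac{1-q^{-m-2\hat a_k}}{q^{2k}-1}.
\]
\end{theorem}

\begin{proof}
First let $m$ be even. In Proposition~\ref{d-prop}, group the starred row $j=1-2\kappa$ with the unstarred row $j=2-2\kappa$. For $i>0$, the subscript $-i$ occurs in this group when $2\kappa\leq m+i$, and the subscript $i$ occurs when $2\kappa\leq m+i+1$. These are the conditions $\kappa\leq\nu(\mp i)+m/2$. Sorting the group into the order \eqref{d-order} only moves subscripts $i$ past subscripts $-l$ with $l\geq i+2$, and their generators commute. This proves \eqref{normal-eq} with $d=2$.

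Since $|i|$ is within one of $2\nu(i)$, the absolute values of distant letters differ by at least two, so their generators commute. The theorem for even $m$ now follows from Corollary~\ref{park-cor}, with $q$ replaced by $q^2$, with $\ft_i=q^{\Sigma(i)}\pi_i$, and with the height function $\nu+m/2$.

For general $m$, fix a power of $\beta$. Its coefficient on the right is a polynomial in $q^{-m}$ over $\mathbb{Q}(q)$. The same is true on the left. To see this, apply Corollary~\ref{park-cor} to $\tD(q^{-m})\cdots\tD(q^{-1})$, with one letter for each factor of $\tD(x)$ and the constant height $m$, and note that $x_{1-m-i}\mapsto q^{-m}q^{-i}$. The two polynomials agree for all even $m$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{d-thm}]
Set $\beta=0$. The argument in the proof of Theorem~\ref{c-thm} shows that primes affect neither $\comaj$ nor the spots. Summing $q^{\Sigma(a)}$ over all ways to add primes gives $q^{\pos(a)}\prod_k(q^{|a_k|}+1)$.
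\end{proof}

\begin{proof}[Proof of Corollary~\ref{one-cor}]
The first two identities are the limits $q\to1$ of Theorems~\ref{c-thm} and \ref{d-thm}. By \cite[Thm.~1.2]{IMN}, the double Schubert polynomials of the longest elements are the factorial functions $Q_{(2n-1,\dots,3,1)}$ and $P_{(2n-2,\dots,4,2)}$ of the symmetric variables, with parameters $-x_{-m},-x_1,-x_{-m-1},-x_2,\dots$. Take $m=n$, call the symmetric variables $y_1,\dots,y_n$, and set every parameter to $-1$. The symmetrization formulas for these functions \cite[\S4.1]{KN}, which for $P$ require $n$ to be even, give $2^ny_1\cdots y_n\Delta$ and $\Delta$, where
\[
\Delta=\det\bigl[(y_i+1)^{2n-2j}\bigr]\prod_{i<j}\frac{y_i+y_j}{y_i-y_j}=\prod_{i<j}(y_i+y_j)(y_i+y_j+2).
\]
At $y_1=\dots=y_n=1$ these equal $2^{n^2+\binom n2}$ and $8^{\binom n2}$.
\end{proof}

\subsection{Bijections}\label{bij-sect}

From now on let $d=1$ in types B and C and $d=2$ in type D. For a selection with variables $x_{i_1},\dots,x_{i_p}$, we call $\sum_k(i_k-1)$ its \emph{exponent}.

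Assume that $d$ divides $m$. The moves leading to \eqref{normal-eq} turn a selection from $\fG^{\tX,m}$ into a word in $\cA_\tX$ with a schedule. Composing with Theorem~\ref{park-thm} gives a bijection between
\begin{itemize}
\item the pairs consisting of a selection of $p$ factors from $\fG^{\tX,m}$ that spells a Hecke word for $w$, and a sub-staircase sequence $c$; and
\item the pairs $(a,b)$ with $a\in\Hecke_\tX(w)$ of length $p$ and $0\leq b_k<\hat a_k+m/d$ for all $k$.
\end{itemize}
The exponent of the selection equals $\Sigma(a)-d\bigl(p+\maj(a)+\sum b_k-\sum c_k\bigr)$. This proves Theorems~\ref{gc-thm} and \ref{gd-thm} bijectively, after their degree $p$ parts are multiplied by $[p]_{q^{-d}}!$. The two sets are the analogues of those in \cite{BHY}, although the map does not use Little bumps.

The infinite identities need only the local moves. The Grothendieck polynomial $\fG^\tX_w$ of \cite{MP} is the coefficient of $\pi_w$ in $\fG^\tX:=\prod_{j=-\infty}^0\tX(x_j)\cdot\Tri_1(1)$.

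\begin{proposition}\label{inf-prop}
There is an explicit bijection from the selections from $\fG^\tX$ that spell a Hecke word of length $p$ for $w$, to the pairs $(a,\mu)$ where $a\in\Hecke_\tX(w)$ has length $p$ and $\mu$ is a partition with at most $p$ parts. The exponent of the selection is $\Sigma(a)-d(p+\maj(a)+|\mu|)$. In type D this holds for the order \eqref{d-order} and also for the order in Theorem~\ref{mp-thm}, with $i'$ just before $i$.
\end{proposition}

\begin{proof}
Local moves preserve monomials, so we may treat each monomial separately. Take the least even $m\geq0$ for which all of its variables have index greater than $-m$. Then $\fG^\tX$ and $\fG^{\tX,m}$ have the same selections with this monomial. The product in \eqref{normal-eq} also gains no such selections if we drop the condition $\nu(i)+m/d\geq\kappa$, since the new factors have variables of index at most $-m$.

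We have thus turned a selection into a word $a\in\Hecke_\tX(w)$ and a sequence $\kappa_1\geq\dots\geq\kappa_p\geq1$ that is strict wherever $a_k\succeq a_{k+1}$. The smallest such sequence has sum $p+\maj(a)$, and subtracting it from $\kappa$ gives $\mu$. For the other order in type D, omit the sorting step in the proof of Theorem~\ref{gd-thm}.
\end{proof}

The sum of $q^{-d(p+\maj(a)+|\mu|)}$ over $\mu$ is $q^{d\comaj(a)}/\prod_{k=1}^p(q^{dk}-1)$. So Proposition~\ref{inf-prop} is a bijective proof of \cite[Thms.~3.6 and 3.9]{MP}, where in type B/C our letter $i'$ is written $-i$. Its restriction to $p=\ell(w)$ proves Theorem~\ref{mp-thm}.

\section{Truncated Schubert polynomials}\label{last-sect}

This section concerns the polynomials $\fS^\tX_w|_m$ and $\fG^\tX_w|_m=\fG^{\tX,m}_w|_m$.

\subsection{An explicit formula}\label{trunc-sect}

\begin{theorem}\label{gtrunc-thm}
For $\tX\in\{\tB,\tC,\tD\}$ and $m\geq0$, the specialization $\fG^\tX_w|_m\ps$ equals
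\[
\sum_{(a,b)}\beta^{\ell(ab)-\ell(w)}q^{\comaj(a)+\Sigma(b)+d\comaj(b)}\prod_{k=1}^{\ell(a)}\frac{q^{a_k-m}(1-q^{-\hat a_k})}{q^k-1}\prod_{k=1}^{\ell(b)}\frac{1-q^{d(k-1-\asc(b))-m}}{q^{dk}-1}
\]
as a power series in $\beta$. Here $a$ is a word in $\{1,\dots,n-1\}$, parked using $\nu(i)=i$, while $b$ is a word in $\cA_\tX$, and $ab$ is a Hecke word for $w$.
\end{theorem}

\begin{proof}
By the interpolation argument for Theorem~\ref{gd-thm}, we may assume that $d$ divides $m$. Set $x_j=0$ for $j\leq-m$ in Proposition~\ref{c-prop} or \ref{d-prop}. The rows with $j\leq-m$ specialize to $\prod_{\kappa=\infty}^1\prod_{i=\kappa}^{n-1}(1+q^{i-m-\kappa}\pi_i)$, which Corollary~\ref{park-cor} expands as the sum over $a$.

The rows with $j>-m$ specialize to $\prod_{\kappa=m/d}^1\prod_{i\in\cA_\tX}(1+q^{\Sigma(i)-d\kappa}\pi_i)$. Apply the corollary to this product with $q$ replaced by $q^d$ and the constant height $m/d$. There is then only one block, which grows to the right exactly at the ascents of $b$. The occupied spots are therefore $m/d+\asc(b)-k+1$ for $1\leq k\leq\ell(b)$, which gives the sum over $b$.
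\end{proof}

\begin{proof}[Proof of Theorem~\ref{trunc-thm}]
Set $\beta=0$ in the preceding proof. By \eqref{stage-eq}, the truncated rows with $j\leq-m$ multiply to $\Tri_1(1-m)=\sum_{u\in S_n}\fS_u(x_{1-m},x_{2-m},\dots)\pi_u$. Expand this by Theorem~\ref{fs-thm} instead, and sum over the primes in $b$. Words $a$ that contain the letter $0$ contribute zero to the stated formula.
\end{proof}

\subsection{Backstable positivity}

For Grassmannian elements the next result is the Schur positivity of the Schur $P$- and $Q$-functions. Its proof embeds a type A flag variety as an orbit of a Levi subgroup; embeddings of this kind were used in Schubert calculus in \cite{BS}.

\begin{proposition}\label{pos-prop}
For $\tX\in\{\tB,\tC,\tD\}$ one has $\fS^\tX_w=\sum_{v\in S_\ZZ}c_v\bS_v$, where the coefficients $c_v$ are nonnegative integers and only finitely many are nonzero.
\end{proposition}

\begin{proof}
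If $v\in\langle s_i:i>-m\rangle$ then $\bS_v|_m$ is an ordinary Schubert polynomial in the variables $x_{1-m},x_{2-m},\dots$, and otherwise $\bS_v|_m=0$. Schubert polynomials form a $\ZZ$-basis of the polynomial ring. So there are unique integers $c_v$, independent of $m$, with $\fS^\tX_w|_m=\sum_vc_v\bS_v|_m$ for all $m$. To show that $c_v\geq0$ we may assume that $\tX\neq\tB$.

Fix $m$, and choose $n'\geq n$ so that every $v$ occurring in $\fS^\tX_w|_m$ fixes all integers greater than $n'$. Let $N=m+n'$ and $V=\mathbb{C}^N$, and let $Y$ be the variety of complete flags $0=E_{-m}\subset E_{1-m}\subset\dots\subset E_{n'}=V$. With $x_i=-c_1(E_i/E_{i-1})$, the polynomials $\bS_v|_m$ in question represent distinct Schubert classes in $H^*(Y)$.

Give $V\oplus V^*$ its natural alternating form in type C, or its natural symmetric form in type D. Writing $E^\circ\subseteq V^*$ for the annihilator of $E$, define the complete isotropic flag
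\[
\iota(E_\bullet):=\bigl(E_{1-m}\subset\dots\subset E_0\subset E_0\oplus E^\circ_{n'-1}\subset\dots\subset E_0\oplus E^\circ_0\bigr).
\]
This is a morphism $\iota:Y\to Z$, where $Z$ is a connected component of the variety of isotropic flags $0=F_0\subset F_1\subset\dots\subset F_N$. Let $z_i=c_1(F_{N+1-i}/F_{N-i})$.

We use the theorem of Billey and Haiman \cite{BH} in the following form; see also \cite[\S1.4]{IMN}. The series $\fS^\tX_w$ is a polynomial over $\mathbb{Q}$ in $x_1,\dots,x_{n-1}$ and the odd power sums $p_k=\sum_{i\leq0}x_i^k$, and the substitution $x_i\mapsto z_i$, $p_k\mapsto-\frac12(z_1^k+\dots+z_N^k)$ sends it to the Schubert class of $w$ in $H^*(Z)$.

Now $\iota^*z_i=x_i$ for $1\leq i\leq n'$ and $\iota^*z_{n'+j}=-x_{1-j}$ for $1\leq j\leq m$. The power sums in all $N$ classes $x_i$ vanish in $H^*(Y)$, so for odd $k$ we have
\[
\iota^*\Bigl(-\tfrac12\sum_{i=1}^Nz_i^k\Bigr)=\tfrac12\sum_{i=1-m}^0x_i^k-\tfrac12\sum_{i=1}^{n'}x_i^k=\sum_{i=1-m}^0x_i^k.
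\]
Hence $\fS^\tX_w|_m$ represents the pullback of a Schubert class along $\iota$. By Kleiman's theorem \cite{Kleiman}, the preimage of a general translate of the Schubert variety is empty or has the expected codimension, so this pullback is effective. Effective classes on $Y$ are nonnegative combinations of Schubert classes. As $m$ was arbitrary, all $c_v\geq0$.

Finally let $p=\ell(w)$. The coefficient of $x_{j-p+1}\cdots x_{j-1}x_j$ in $\fS^\tX_w$ is $|\Red^\pm_\tX(w)|$ for all $j\leq0$. For any fixed $v$ of length $p$, its coefficient in $\bS_v$ is $|\Red(v)|$ when $j$ is small enough. So at most $|\Red^\pm_\tX(w)|$ of the $c_v$ are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist-thm}]
Consider a signed reduced word or a reduced word in $S_\ZZ$. Its compatible sequences have a componentwise maximum $(j_1,\dots,j_p)$, computed greedily from right to left. The upper bound on $i_k$ is a weakly increasing function of $a_k$, and adjacent letters are distinct, so $j_k<j_{k+1}$ exactly when $a_k<a_{k+1}$. The maximum therefore determines both $\comaj(a)$ and the whole set of compatible sequences. The generating functions of these sets, which are backstable slide polynomials \cite{AS,NT}, are linearly independent by triangularity.

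Expand both sides of Proposition~\ref{pos-prop} in these generating functions. Comparing coefficients gives a bijection $a\mapsto\tilde a$ from $\Red^\pm_\tX(w)$ to the disjoint union of $c_v$ copies of each set $\Red(v)$, with $\comaj(\tilde a)=\comaj(a)$. It does not depend on $m$. On the other hand, Theorem~\ref{fs-thm} with all indices shifted by $m$ says that
\[
\bS_v|_m(x_i\mapsto q^{m+i-1})=\sum_{b\in\Red(v)}\frac{[m+b_1]_q\cdots[m+b_p]_q}{[p]_q!}\,q^{\comaj(b)},
\]
where both sides vanish if $v\notin\langle s_i:i>-m\rangle$. Multiplying by $c_v$ and summing over $v$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S. Assaf and D. Searles, Schubert polynomials, slide polynomials, Stanley symmetric functions and quasi-Yamanouchi pipe dreams, \emph{Adv. Math.} \textbf{306} (2017), 89--122.

\bibitem{BS} N. Bergeron and F. Sottile, A Pieri-type formula for isotropic flag manifolds, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 2659--2705.

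\bibitem{BH} S. C. Billey and M. Haiman, Schubert polynomials for the classical groups, \emph{J. Amer. Math. Soc.} \textbf{8} (1995), 443--482.

\bibitem{BHY} S. C. Billey, A. E. Holroyd, and B. Young, A bijective proof of Macdonald's reduced word formula, \emph{Algebr. Comb.} \textbf{2} (2019), 217--248.

\bibitem{BJS} S. C. Billey, W. Jockusch, and R. P. Stanley, Some combinatorial properties of Schubert polynomials, \emph{J. Algebraic Combin.} \textbf{2} (1993), 345--374.

\bibitem{BW} A. Bj\"orner and M. L. Wachs, Permutation statistics and linear extensions of posets, \emph{J. Combin. Theory Ser. A} \textbf{58} (1991), 85--114.

\bibitem{Foata} D. Foata, On the Netto inversion number of a sequence, \emph{Proc. Amer. Math. Soc.} \textbf{19} (1968), 236--240.

\bibitem{FK} S. Fomin and A. N. Kirillov, Reduced words and plane partitions, \emph{J. Algebraic Combin.} \textbf{6} (1997), 311--319.

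\bibitem{FS} S. Fomin and R. P. Stanley, Schubert polynomials and the nilCoxeter algebra, \emph{Adv. Math.} \textbf{103} (1994), 196--207.

\bibitem{IMN} T. Ikeda, L. C. Mihalcea, and H. Naruse, Double Schubert polynomials for the classical groups, \emph{Adv. Math.} \textbf{226} (2011), 840--886.

\bibitem{KN} A. N. Kirillov and H. Naruse, Construction of double Grothendieck polynomials of classical types using IdCoxeter algebras, \emph{Tokyo J. Math.} \textbf{39} (2017), 695--728.

\bibitem{Kleiman} S. L. Kleiman, The transversality of a general translate, \emph{Compositio Math.} \textbf{28} (1974), 287--297.

\bibitem{LLS} T. Lam, S. Lee, and M. Shimozono, Back stable Schubert calculus, \emph{Compositio Math.} \textbf{157} (2021), 883--962.

\bibitem{Lee} H. Lee, A lattice path model for Schubert and forest polynomials: positivity and combinatorial interpretations, preprint (2026), {\tt arXiv:2610.39077}.

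\bibitem{Macdonald} I. G. Macdonald, \emph{Notes on Schubert Polynomials}, LACIM, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{MP} E. Marberg and B. Pawlowski, Principal specializations of Schubert polynomials in classical types, \emph{Algebr. Comb.} \textbf{4} (2021), 273--287, {\tt arXiv:2002.00303}.

\bibitem{NST} P. Nadeau, H. Spink, and V. Tewari, Grove polynomials and $K$-theoretic quasisymmetry, preprint (2026), {\tt arXiv:2605.22750}.

\bibitem{NTK} P. Nadeau and V. Tewari, A $q$-deformation of an algebra of Klyachko and Macdonald's reduced word formula, preprint (2021), {\tt arXiv:2106.03828}.

\bibitem{NT} P. Nadeau and V. Tewari, Forest polynomials and the class of the permutahedral variety, \emph{Adv. Math.} \textbf{453} (2024), 109834, {\tt arXiv:2306.10939}.

\end{thebibliography}
\end{document}
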